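\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A solvability threshold for the time-periodic Navier-Stokes equations}
\author{Claude}
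\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-periodic Navier-Stokes equations in $\R^3$ are considered with a force $\Div F$ of scale-invariant size $|F|\le K|x|^{-2}$. A threshold $K_*\in(0,3\pi^2/2]$, independent of the period, is identified. If $K<K_*$, every such force admits a solution bounded by $C|x|^{-1}$. If $K>K_*$, a generic force admits no weak solution with this bound, and if $K\ge 3\pi^2/2$, none that is bounded in weak $L^3$.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 35Q30, 35B10, 35A01, 35B45, 76D05.\\
\noindent\textbf{Keywords:} Navier-Stokes equations, time-periodic, large data, critical spaces, nonexistence.

\section{Introduction}

The time-periodic Stokes system in $\R^3$ with force $\Div F$ is solved by convolution with the fundamental solution of \textsc{Kyed} \cite{Kyed}. The leading part of this kernel has size $|x|^{-1}$, and the solution $u$ inherits that size. In terms of the norms
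\begin{align*}
[w]_\alpha:=\esssup_{x,t}\,|x|^\alpha\,|w(x,t)|,
\end{align*}
one has
\begin{align}\label{linear}
[u]_1\le C_0\,[F]_2
\end{align}
with an absolute constant $C_0$. Both norms in \eqref{linear} are invariant under the Navier-Stokes scaling. A contraction argument therefore yields, for small $[F]_2$, a solution with $[u]_1<\infty$ to the nonlinear system
\begin{align}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=\Div F&&\text{in }\R^3\times\R,\\
&\Div u=0&&\text{in }\R^3\times\R,\\
&u(x,t)=u(x,t+\per).
\end{aligned}\right.
\end{align}
Here $\per>0$ is given and $F$ is a $\per$-periodic tensor-field.

We ask whether the smallness condition is needed. We shall prove that it is, and characterize the largest bound on $[F]_2$ that can be allowed.

As in \cite{Kyed}, periodic functions are regarded as functions on $G:=\R^3\times\T$, where $\T:=\R/\per\Z$. A \emph{solution} to \eqref{NS} is a solenoidal field $u\in L^2_{loc}(G)$ that satisfies the momentum equation when tested with solenoidal fields in $C_0^\infty(G)$. It is a \emph{weak solution} if also $\nabla u\in L^2(G)$. No energy inequality is required. Weak solutions exist for every $F\in L^2(G)$; see \cite{GaldiKyed}.

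The threshold is defined without reference to periodicity. By a \emph{flow from rest} we mean a mild solution $U\in C([0,\ell];L^4(\R^3))$, $0<\ell<\infty$, to the Navier-Stokes initial-value problem with $U(0)=0$ and force $\Div\Phi$, where $\Phi\in C_0^\infty\big((\R^3\setminus\{0\})\times(0,\ell)\big)$. Put
\begin{align*}
M(K)&:=\sup\big\{[U]_1\ \big|\ U\text{ is a flow from rest with }[\Phi]_2\le K\big\},\\
K_*&:=\sup\{K\ge0\mid M(K)<\infty\}.
\end{align*}
Finally, let
\begin{align*}
\cF_K:=\big\{F\in L^2(G)\cap C^\infty\big((\R^3\setminus\{0\})\times\T\big)\ \big|\ [F]_2\le K,\ F=0\text{ for }|x|\ge1\big\}.
\end{align*}
Convergence in $\cF_K$ means convergence in $L^2(G)$ together with locally uniform convergence of all derivatives away from $x=0$. This makes $\cF_K$ a complete metric space. The main result is the following.

\begin{thm}\label{main}
The threshold satisfies $0<K_*\le 3\pi^2/2$. For every period $\per>0$:
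\begin{enumerate}[(i)]
\item If $[F]_2<K<K_*$, then \eqref{NS} has a solution with
\begin{align}\label{bounds}
[u]_1\le M(K),\qquad \norm{\nabla u}_{L^2(G)}\le\norm{F}_{L^2(G)},
\end{align}
the second estimate being void if $F\notin L^2(G)$. The solution is bounded if $F$ is bounded.
\item If $K>K_*$, then for all $F$ in a dense $G_\delta$ subset of $\cF_K$, no weak solution to \eqref{NS} satisfies $[u]_1<\infty$.
\item If $K\ge3\pi^2/2$, then for all $F$ in a dense $G_\delta$ subset of $\cF_K$, no weak solution to \eqref{NS} belongs to $L^\infty(\T;L^{3,\infty}(\R^3))$.
\end{enumerate}
\end{thm}

The proof also identifies the optimal nonlinear counterpart of \eqref{linear} for smooth data. It is the same for all periods.

\begin{cor}\label{minmax}
For all $K>0$ and $\per>0$,
\begin{align*}
\sup_{F\in C_0^\infty(G),\ [F]_2<K}\ \inf\big\{[u]_1\ \big|\ u\text{ is a weak solution to \eqref{NS}}\big\}=M(K).
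\end{align*}
In particular, the left-hand side is infinite for $K>K_*$.
\end{cor}

\begin{rem}
The obstruction in (ii) and (iii) is nonlinear: for every $F\in\cF_K$ the Stokes system has a weak solution satisfying \eqref{linear}. It applies to all weak solutions, whatever their size or symmetry. Since $[F]_2$ controls the norm of $F$ in $L^\infty(\T;L^{3/2,\infty})$, part (iii) shows that smallness cannot be dispensed with in weak Lebesgue spaces either.
\end{rem}

\begin{rem}
The theorem has the following limits. The obstruction is produced near $x=0$, where forces in $\cF_K$ may be singular. We do not decide whether each individual $F\in C_0^\infty(G)$ admits a smooth solution, or one that decays like $|x|^{-1}$ at infinity. Forces in $\cF_K$ are continuous in time with values in $L^q$ for $q<3/2$, but need not be so with values in $L^{3/2,\infty}$, as is assumed in \cite{Yamazaki}. Solutions with infinite Dirichlet integral are not covered by (ii) and (iii). The numerical value of $K_*$ is not determined.
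\end{rem}

The time-periodic problem goes back to \textsc{Serrin} \cite{Serrin}, \textsc{Prodi} \cite{Prodi} and \textsc{Yudovich} \cite{Yudovich}. Solutions in $L^{3,\infty}$ were constructed by \textsc{Yamazaki} \cite{Yamazaki}, see also \cite{GHN}, and solutions bounded by $C|x|^{-1}$ by \textsc{Galdi} and \textsc{Sohr} \cite{GaldiSohr}. Their asymptotic structure was found by \textsc{Kang}, \textsc{Miura} and \textsc{Tsai} \cite{KMT} and, for forces of critical decay, by \textsc{Aoyama} \cite{Aoyama}. These results in critical spaces all require small data. To our knowledge, it was not known in three dimensions whether this is necessary. In the plane, \textsc{Fujii} \cite{Fujii} showed that already the small-data theory fails in critical Besov spaces.

Our upper bound on $K_*$ comes from conical flows. They are obtained by the classical reduction to a Riccati equation \cite{Squire}. It is known that such flows can break down at finite forcing; see \textsc{Goldshtik} and \textsc{Shtern} \cite{GS}, and \textsc{Shi} \cite{Shi} for nonexistence results in the class of steady, axisymmetric, homogeneous solutions. The use of degree theory for forward self-similar solutions is due to \textsc{Jia} and \textsc{\v Sver\'ak} \cite{JS} and, in the discrete case, to \textsc{Tsai} \cite{TsaiDSS}. Here such solutions serve as approximations to periodic ones. The definition of $K_*$ is in the spirit of the minimal data of \textsc{Rusin} and \textsc{\v Sver\'ak} \cite{RS}. A rescaled flow is also inserted into a given force by \textsc{Cao}, \textsc{Chi} and \textsc{Nie} \cite{CCN}, who treat the initial-value problem on the basis of the blow-up announced in \cite{OpenAI}. We do not use that blow-up. Note that uniqueness is not available for \eqref{NS}, so a single singular solution would not rule out regular ones.

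\section{Preliminaries}

Matrices carry the Frobenius norm, and $(\Div S)_i:=\partial_jS_{ij}$. The torus $\T$ is identified with $[0,\per)$ and given the Lebesgue measure. We put $\Omega:=(\R^3\setminus\{0\})\times\R$. The Banach space of measurable fields $w$ on $\R^3\times\R$ with $[w]_\alpha<\infty$ is denoted by $X_\alpha$. Its elements need not be periodic.

The letter $Y$ stands for either $X_1$ or $L^\infty_tL^{3,\infty}_x$, taken over the time interval at hand. In both cases $\norm{\cdot}_Y$ is invariant under time translations and under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. It is lower semicontinuous under convergence almost everywhere, and it controls the norm in $L^\infty_tL^{3,\infty}_x$. We define $M_Y(K)$ like $M(K)$, with $\norm{U}_Y$ in place of $[U]_1$.

Let $\mathbb P$ be the Helmholtz projection and $\Lambda(x,\tau)$ the kernel of $e^{\tau\Delta}\mathbb P\Div$, extended by zero for $\tau\le0$. The classical bound on the gradient of the Oseen tensor \cite{TsaiBook} is
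\begin{align}\label{oseen}
|\Lambda(x,\tau)|\le C\,(|x|+\sqrt\tau)^{-4}.
\end{align}
It implies, uniformly in $a\ge0$,
\begin{align}\label{conv}
\int_{\R^3}|\Lambda(x-y,\tau)|\,(a+|y|)^{-2}\dd y\le C\,\tau^{-1/2}\,(a+|x|+\sqrt\tau)^{-2}.
\end{align}
Indeed, by scaling we may take $\tau=1$. The integral is then at most $Ca^{-2}$, and splitting it at $|y|=|x|/2$ gives the bound $C(1+|x|)^{-2}$. We define
\begin{align*}
\cL S(x,t):=\int_\R\int_{\R^3}\Lambda(x-y,t-s)\,S(y,s)\dd y\dd s.
\end{align*}
Integration of \eqref{conv} over $\tau$ yields
\begin{align}\label{Lbound}
(a+|x|)\,|\cL S(x,t)|\le C_0\esssup_{y,s}\,(a+|y|)^2|S(y,s)|\qquad(a\ge0).
\end{align}
In particular, $\cL:X_2\to X_1$ is bounded.

For $S\in X_2$, the field $\cL S$ is the only solution in $X_1$ to the Stokes system on $\R^3\times\R$ with force $\Div S$. To see the uniqueness, mollify the difference of two solutions. Its curl is a bounded entire solution of the heat equation that decays in $x$, and hence vanishes. The difference is then harmonic and decays, so it vanishes too. For periodic $S$, this recovers \eqref{linear}.

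We use the stress $S=F-u\otimes u$ as unknown, and put
\begin{align*}
\cN:X_2\to X_2,\qquad \cN(S):=S+\cL S\otimes\cL S.
\end{align*}
Thus $\cL S$ solves the Navier-Stokes equations with force $\Div\cN(S)$. For $K>0$, let $\cO_K$ be the connected component containing $0$ of the open set $\{S\in X_2\mid[\cN(S)]_2<K\}$. It is open and path connected.

Two elementary facts will be used repeatedly.

\emph{Limits.} Let $S_n$ be bounded in $X_2$, and let $\cN(S_n)\to F$ almost everywhere. Then a subsequence of $\cL S_n$ converges, at every point of $\Omega$ and in $L^1_{loc}$, to a field $\cL S$ with $\cN(S)=F$. Indeed, a subsequence of $|y|^2S_n$ has a weak$^*$ limit $|y|^2S$ in $L^\infty$. Since $|y|^{-2}\Lambda(x-y,t-s)$ is integrable in $(y,s)$ for $x\ne0$, we have $\cL S_n\to\cL S$ on $\Omega$. Dominated convergence gives the rest.

\emph{Smoothing.} Let $[F]_2<\infty$ on $G$, or on $\R^3\times(0,\ell)$. By cutting off $F$ and mollifying $|x|^2F$, one obtains smooth fields $F_n$, compactly supported away from $x=0$, with $[F_n]_2\le[F]_2$, $\norm{F_n}_\infty\le2\norm{F}_\infty$ and $F_n\to F$ almost everywhere. If $F\in L^q_tL^2_x$ for some $q<\infty$, convergence in this space can be arranged as well.

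The value of $C$ may change from line to line.

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the bounds on $K_*$. Let $U$ be a flow from rest with $[\Phi]_2\le K$. Since $\Phi$ vanishes near $x=0$, we have $(a+|x|)^2|\Phi|\le2K$ for some $a>0$. If $8C_0^2K<1$, then by \eqref{Lbound} the map $V\mapsto\cL(\Phi-V\otimes V)$ is a contraction on the set of fields that vanish for $t<0$ and satisfy $(a+|x|)|V|\le4C_0K$. Its fixed point lies in $L^\infty_tL^4_x$, and thus equals $U$ on $(0,\ell)$ by Lemma \ref{ivp}(c) below. Hence $M(K)\le4C_0K$, and $K_*>0$. On the other hand, Lemmas \ref{track} and \ref{conical} below give
\begin{align}\label{infinite}
M_Y(3\pi^2/2)=\infty
\end{align}
for both choices of $Y$. Hence $K_*\le3\pi^2/2$.

We turn to (i), for which we only use that $[F]_2<K$ and $M(K)<\infty$. Suppose first that $F\in C_0^\infty(G)$. The problem lacks compactness at spatial infinity, and we restore it by letting the force dilate slowly. Let $E$ be the Banach space of continuous fields $S$ on $G$ with $|y|^2S(y,s)\to0$ uniformly as $|y|\to\infty$, normed by $\norm{S}_E:=\sup\,(1+|y|)^2|S|$. Fix $\eps\in(0,\frac12]$, and introduce for $t>0$ the variables
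\begin{align}\label{variables}
R:=\sqrt{2\eps t},\qquad y:=x/R,\qquad s:=\eps^{-1}\log R.
\end{align}
For $S\in E$, put $\tilde S(x,t):=R^{-2}S(y,s)$ if $t>0$, and $\tilde S:=0$ otherwise. Then $[\tilde S]_2=[S]_2$. Since $\tilde S$ is invariant under scaling by the factor $e^{\eps\per}$, so is $\cL\tilde S$. Consequently,
\begin{align}\label{profile}
\cL\tilde S(x,t)=R^{-1}v(y,s)\qquad(t>0)
\end{align}
for a field $v=:\cL_\eps S$ on $G$. Set $\cN_\eps(S):=S+\cL_\eps S\otimes\cL_\eps S$, so that $\cN(\tilde S)=\widetilde{\cN_\eps(S)}$. By Lemma \ref{selfsimilar} below, $\cN_\eps$ is a compact perturbation of the identity on $E$. We consider the equations
\begin{align}\label{homotopy}
\cN_\eps(S)=\theta F,\qquad\theta\in[0,1].
\end{align}
By Lemma \ref{apriori} below, there is a number $B$ such that $\norm{S}_E<B$ for all solutions with $\tilde S\in\cO_K$. The set
\begin{align*}
\mathcal U:=\{S\in E\mid\tilde S\in\cO_K,\ \norm{S}_E<B\}
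\end{align*}
is open and bounded, and contains $0$. Suppose $S\in\overline{\mathcal U}$ solves \eqref{homotopy}. Then $\tilde S\in\overline{\cO_K}$ and $[\cN(\tilde S)]_2<K$. Components are relatively closed, so $\tilde S\in\cO_K$, and therefore $S\in\mathcal U$. Thus \eqref{homotopy} has no solution on $\partial\mathcal U$. For $\theta=0$, the only solution is $S=0$ by \eqref{energy}. It has index one, since $\cN_\eps(S)-S$ is quadratic. By homotopy invariance of the Leray-Schauder degree, there is $S_\eps\in\mathcal U$ with $\cN_\eps(S_\eps)=F$. Lemmas \ref{selfsimilar} and \ref{apriori} show that $v_\eps:=\cL_\eps S_\eps$ satisfies
\begin{align}\label{uniform}
[v_\eps]_1\le M(K),\qquad\norm{\nabla v_\eps}_{L^2(G)}\le\norm{F}_{L^2(G)},\qquad\norm{v_\eps}_\infty\le C_1,
\end{align}
with $C_1$ independent of $\eps$.

Now translate $\tilde S_\eps$ in time, so that $t=1/(2\eps)$ becomes $t=0$. Then $R=\sqrt{1+2\eps t}$, and the map $(x,t)\mapsto(y,s)$ tends to the identity in $C^1_{loc}$ as $\eps\to0$. The translated stresses are bounded in $X_2$ by $K+M(K)^2$, and their images under $\cN$ converge pointwise to $F$. Along a subsequence, the translated velocities thus converge in $L^1_{loc}$ to a solution $u$ of the Navier-Stokes equations with force $\Div F$. By \eqref{profile}, also $v_\eps\to u$ in the sense of distributions. Hence $u$ is $\per$-periodic and inherits the bounds \eqref{uniform}.

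For general $F$, we apply this result to the smoothed fields $F_n$ and pass to the limit once more. The bounds \eqref{bounds} persist. If $F$ is bounded, then $C_1$ is independent of $n$ by Lemma \ref{apriori}. This proves (i).

It remains to show (ii) and (iii). In view of \eqref{infinite}, we can treat both at once by assuming $M_Y(K)=\infty$. For $m\in\mathbb N$, put
\begin{align*}
\cF_{K,m}:=\{F\in\cF_K\mid\text{\eqref{NS} has a weak solution with }\norm{u}_Y\le m\}.
\end{align*}
This set is closed. Indeed, let $F_n\in\cF_{K,m}$ converge to $F$, with corresponding solutions $u_n$. By Lemma \ref{weak} below, $u_n$ is bounded in $L^4(G)$, $\nabla u_n$ in $L^2(G)$, and $\partial_tu_n$ in $L^2(\T;H^{-1})$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}(G)$ and almost everywhere. The limit is a weak solution for $F$ with $\norm{u}_Y\le m$.

The forces that vanish near $x=0$ are dense in $\cF_K$. By Lemma \ref{insert} below, each of them is a limit of forces in $\cF_K\setminus\cF_{K,m}$. Hence $\cF_{K,m}$ is nowhere dense. By Baire's theorem, $\cF_K\setminus\bigcup_m\cF_{K,m}$ is a dense $G_\delta$ set.
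\end{proof}

\begin{proof}[Proof of Corollary \ref{minmax}]
If $M(K)<\infty$, the proof of (i) shows that the left-hand side is at most $M(K)$. Conversely, let $m<M(K)$, and choose a flow from rest with $[\Phi]_2\le K$ and $[U]_1>m$. Replace $\Phi$ by $\theta\Phi$, with $\theta<1$ close to one. Lemma \ref{ivp}(b) and lower semicontinuity give $M(\theta K)>m$. Now apply Lemma \ref{insert} with $F_0=0$ and with $\theta K$ in place of $K$.
\end{proof}

The first lemma says that any path of solutions starting at zero can be traced by flows from rest. The errors made in successive steps are placed in disjoint regions of space-time, so they do not accumulate.

\begin{lem}\label{track}
If $S\in\cO_K$, then $\norm{\cL S}_Y\le M_Y(K)$.
\end{lem}

\begin{proof}
We first record two consequences of \eqref{oseen}. Let $D\in X_2$, and let $A,Q\subset\Omega$ be compact.
\begin{enumerate}[(1)]
\item For fixed $A$, we have $\sup_A|\cL(1_{Q^c}D)|\to0$ as $Q$ exhausts $\Omega$. Indeed, once $Q$ contains a fixed neighbourhood of $A$, the integrand is dominated by the integrable function $C(1+|y|+\sqrt{|s|})^{-4}|y|^{-2}$.
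\item For fixed $Q$, we have $|\cL(1_QD)|\le C(1+|x|+\sqrt{|t|})^{-4}$. Hence $|x|\,|\cL(1_QD)|$ is arbitrarily small outside a large compact subset of $\Omega$.
\end{enumerate}
Choose a path in $\cO_K$ from $0$ to $S$. There are $\delta,B>0$ such that $[\cN(\cdot)]_2\le K-\delta$ and $[\cL\,\cdot\,]_1\le B$ along it. Fix a compact set $A\subset\Omega$ and $\eta>0$ with $2B\eta+\eta^2\le\delta$. Pick points $0=S_0,S_1,\dots,S_N=S$ on the path whose differences $D_j:=S_j-S_{j-1}$ satisfy $C_0[D_j]_2\le\eta/2$. For compact sets $Q_j\subset\Omega$ to be chosen, put
\begin{align*}
e_j:=\cL(1_{Q_j}D_j)-1_{Q_j}\cL D_j.
\end{align*}
This field equals $-\cL(1_{Q_j^c}D_j)$ on $Q_j$, and $\cL(1_{Q_j}D_j)$ off $Q_j$. In particular, $[e_j]_1\le\eta/2$. Using (1) and (2) in turn, for $j=N,\dots,1$, we find compact sets
\begin{align*}
A=A_N\subset Q_N\subset A_{N-1}\subset\dots\subset A_1\subset Q_1\subset A_0\subset\Omega
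\end{align*}
such that $|x|\,|e_j|\le\eta/(2N)$ outside $A_{j-1}\setminus A_j$. The sets $A_{j-1}\setminus A_j$ are disjoint. Therefore $e:=\sum_je_j$ satisfies $[e]_1\le\eta$.

Let $\Sigma:=\sum_j1_{Q_j}D_j$. Since the $Q_j$ are nested, there is at each point an index $j\in\{0,\dots,N\}$ with
\begin{align*}
\Sigma=S_j,\qquad\cL\Sigma=\cL S_j+e,
\end{align*}
and $j=N$ on $A$. It follows that
\begin{align}\label{close}
[\cN(\Sigma)]_2\le K-\delta+2B\eta+\eta^2\le K,\qquad |x|\,|\cL\Sigma-\cL S|\le\eta\quad\text{on }A.
\end{align}
The stress $\Sigma$ is bounded and has compact support. Thus $\cL\Sigma$ is continuous in time with values in $L^4$ and vanishes before some time $t_0$. Moreover, $\cN(\Sigma)\in L^\infty_tL^2_x$. On any interval $(t_0,t_0+\ell)$, we can smooth $\cN(\Sigma)$ and apply Lemma \ref{ivp}(b). Up to a time translation, this exhibits $\cL\Sigma$ as a limit in $C_tL^4_x$ of flows from rest with $[\Phi]_2\le K$. Hence $\norm{\cL\Sigma}_Y\le M_Y(K)$. We conclude by letting $\eta\to0$ and $A$ exhaust $\Omega$ in \eqref{close}.
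\end{proof}

\begin{lem}\label{conical}
There are time-independent $S_\kappa\in\cO_{3\pi^2/2}$, $0\le\kappa<\pi/2$, such that $\norm{\cL S_\kappa}_{L^{3,\infty}}\to\infty$ as $\kappa\to\pi/2$.
\end{lem}

\begin{proof}
Let $r:=|x|$ and $\mu:=x_3/r$, and let primes denote derivatives in $\mu$. Put
\begin{align*}
\varphi:=-2\log\cos(\kappa\mu),\qquad g:=(1-\mu^2)\varphi'=2\kappa(1-\mu^2)\tan(\kappa\mu),\qquad f:=-g',
\end{align*}
and $U_\kappa:=\nabla\varphi+f\,x/r^2$. This field is smooth for $x\ne0$, odd, and homogeneous of degree $-1$. Its divergence is $(g'+f)/r^2=0$. Its vorticity $\omega=\nabla f\times x/r^2$ satisfies
\begin{align*}
\curl\omega=-\frac{\nabla f}{r^2}-\frac{x}{r^2}\,\Delta f,\qquad
\omega\times U_\kappa=\frac{x}{r^2}\,\nabla f\cdot\nabla\varphi-\frac{f\,\nabla f}{r^2}.
\end{align*}
We write $\equiv$ for equality in $x\ne0$ up to the gradient of an even function, homogeneous of degree $-2$. Since $r^2\nabla f\cdot\nabla\varphi=-gg''$ and $r^2\Delta f=-((1-\mu^2)g'')'$, we obtain
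\begin{align*}
-\Delta U_\kappa+U_\kappa\cdot\nabla U_\kappa
&\equiv\frac{x}{r^4}\Big(r^2\nabla f\cdot\nabla\varphi-r^2\Delta f-2f-f^2\Big)\\
&=\frac{x}{r^4}\Big((1-\mu^2)g'+2\mu g-\tfrac12g^2\Big)''.
\end{align*}
The expression in the last bracket equals $2\kappa^2(1-\mu^2)^2$. Hence
\begin{align*}
-\Delta U_\kappa+U_\kappa\cdot\nabla U_\kappa
\equiv8\kappa^2(3\mu^2-1)\frac{x}{r^4}
\equiv12\kappa^2\,\frac{x_3}{r^4}\,e_3=\Div F_\kappa,\qquad
F_\kappa:=-\frac{6\kappa^2}{r^2}\,e_3\otimes e_3.
\end{align*}
The equations hold across the origin in the sense of distributions. Indeed, the defect in the momentum equation is supported at the origin and homogeneous of degree $-3$. It is thus a multiple of the Dirac mass, and it vanishes because it is odd. The defect in the divergence has degree $-2$, so it vanishes as well.

Put $S_\kappa:=F_\kappa-U_\kappa\otimes U_\kappa$. Uniqueness for the Stokes system gives $\cL S_\kappa=U_\kappa$, so that $[\cN(S_\kappa)]_2=6\kappa^2<3\pi^2/2$. The path $\kappa\mapsto S_\kappa$ is continuous in $X_2$ and starts at zero. It therefore lies in $\cO_{3\pi^2/2}$.

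Finally, $g(1)=0$ implies for every $\mu\in(0,1)$ that
\begin{align*}
C\,\norm{U_\kappa}_{L^{3,\infty}}^2\ge\int_{1<r<2}|U_\kappa|^2\dd x\ge2\pi\int_{-1}^1(g')^2\ge2\pi\,\frac{g(\mu)^2}{1-\mu}.
\end{align*}
As $\kappa\to\pi/2$, we have $g(\mu)\to\pi(1-\mu^2)\tan(\pi\mu/2)$. This limit tends to $4$ as $\mu\to1$, and the claim follows.
\end{proof}

\begin{lem}\label{selfsimilar}
The operator $\cL_\eps$ is bounded on $E$, and $S\mapsto\cL_\eps S\otimes\cL_\eps S$ is continuous and compact on $E$. The field $v=\cL_\eps S$ is the only solution in $E$ to
\begin{align}\label{leray}
\partial_sv-\Delta v-\eps\,(v+y\cdot\nabla v)+\nabla q=\Div S,\qquad\Div v=0,
\end{align}
and $[v]_2\le C\eps^{-1/2}[S]_2$ with an absolute constant $C$. Moreover,
\begin{align}\label{energy}
\norm{\nabla v}_{L^2(G)}\le\norm{\cN_\eps(S)}_{L^2(G)}.
\end{align}
\end{lem}

\begin{proof}
We apply \eqref{conv} at time $t'\in(0,t)$, first with $a=0$ and then with $a=\sqrt{2\eps t'}$. Since $\sqrt{2\eps t'}+\sqrt{t-t'}\ge R$, we obtain
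\begin{align*}
|\cL\tilde S(x,t)|\le C\sqrt t\,\min\big\{[S]_2\,|x|^{-2},\ \norm{S}_E\,(R+|x|)^{-2}\big\}.
\end{align*}
This gives the bound on $[v]_2$, and $(1+|y|)^2|v|\le C\eps^{-1/2}\norm{S}_E$.

The map that sends $(x,t)$ to the function
\begin{align*}
(x',t')\mapsto\Lambda(x-x',t-t')\,\big(|x'|+\sqrt{2\eps t'}\big)^{-2}
\end{align*}
is continuous from $\R^3\times(0,\infty)$ to $L^1(\R^3\times(0,\infty))$. Near the singularity of $\Lambda$ this follows from the continuity of translations in $L^1$, and elsewhere from dominated convergence. Hence the fields $v$ with $\norm{S}_E\le1$ are locally equicontinuous. If $S$ has compact support, then \eqref{oseen} gives $v=O(|y|^{-4})$. By density, $\cL_\eps$ maps $E$ into $E$. Since $|v\otimes v|\le C\eps^{-1}\norm{S}_E^2(1+|y|)^{-4}$, the compactness follows from the Arzel\`a-Ascoli theorem.

Equation \eqref{leray} is the Stokes system for $t>0$ in the variables \eqref{variables}. Conversely, let $v\in E$ solve \eqref{leray}. Then $R^{-1}v(y,s)$ tends to zero in $L^1_{loc}(\R^3)$ as $t\to0$. Its extension by zero thus solves the Stokes system on $\R^3\times\R$. It belongs to $X_1$, and so equals $\cL\tilde S$.

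Finally, $\norm{\tilde S(t)}_2^2\le C_\eps t^{-1/2}\norm{S}_E^2$ is integrable near $t=0$. Therefore $\cL\tilde S$ has finite energy and satisfies the energy identity of the Stokes system. Over one period of $s$, this identity reads
\begin{align*}
\frac\eps2\norm{v}_{L^2(G)}^2+\norm{\nabla v}_{L^2(G)}^2=-\int_GS:\nabla v=-\int_G\cN_\eps(S):\nabla v.
\end{align*}
In the last step we used that $v(s)\in H^1$ is solenoidal. Estimate \eqref{energy} follows.
\end{proof}

The bound $[v]_1\le M(K)$ allows a singularity at $y=0$. We exclude it by applying the same bound to a translate of $v$.

\begin{lem}\label{apriori}
Let $M:=M(K)<\infty$, and let $F\in C_0^\infty(G)$ satisfy $[F]_2\le K_0<K$ and $\norm{F}_\infty\le H$. If $S\in E$ solves \eqref{homotopy} and $\tilde S\in\cO_K$, then $v=\cL_\eps S$ satisfies
\begin{align*}
[v]_1\le M,\qquad\norm{v}_\infty\le C_1(K,K_0,H,M).
\end{align*}
In particular, $\norm{S}_E\le\norm{F}_E+(M+C_1)^2$.
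\end{lem}

\begin{proof}
Lemma \ref{track} gives $[v]_1\le M$. Hence $[S]_2\le K+M^2$, and $\eps[v]_2\le C(K+M^2)$ by Lemma \ref{selfsimilar}. For $h\in\R^3$, put
\begin{align*}
v^h(y,s):=v(y-h,s),\qquad S^h(y,s):=S(y-h,s)-\eps\,v^h(y,s)\otimes h.
\end{align*}
The map $h\mapsto S^h$ is continuous into $E$. The pair $(v^h,S^h)$ satisfies \eqref{leray}, so $v^h=\cL_\eps S^h$ and
\begin{align*}
\cN_\eps(S^h)=\theta F(\cdot-h,\cdot)-\eps\,v^h\otimes h.
\end{align*}
If $|h|\le1$ and $|h|\,\norm{v}_\infty\le2M+1$, we deduce
\begin{align*}
[\cN_\eps(S^h)]_2&\le\big(\sqrt{K_0}+|h|\sqrt H\big)^2+2\eps|h|\big([v]_2+|h|^2\norm{v}_\infty\big)\\
&\le\big(\sqrt{K_0}+|h|\sqrt H\big)^2+C|h|\,(K+M^2+1).
\end{align*}
The right-hand side is less than $K$ for $|h|\le h_0$, where $h_0\in(0,1]$ depends only on $K,K_0,H,M$.

Suppose $\norm{v}_\infty>(2M+1)/h_0$, and choose $h$ with $|h|\,\norm{v}_\infty=2M+1$. The estimate above holds on the whole segment from $0$ to $h$. Thus $\widetilde{S^h}\in\cO_K$, and Lemma \ref{track} gives $[v^h]_1\le M$. But then
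\begin{align*}
|h|\,|v(y,s)|\le\big(|y|+|y+h|\big)\,|v(y,s)|\le2M
\end{align*}
everywhere, which contradicts the choice of $h$. We may therefore take $C_1:=(2M+1)/h_0$. The last assertion follows from $S=\theta F-v\otimes v$.
\end{proof}

The next lemma forces every weak solution of moderate size to reproduce a prescribed flow from rest at a small scale.

\begin{lem}\label{insert}
Let $m<M_Y(K)$, and let $F_0\in\cF_K$ vanish near $x=0$. For all small $\lambda>0$ there is $F_\lambda\in\cF_K\cap C_0^\infty(G)$ for which \eqref{NS} has no weak solution with $\norm{u}_Y\le m$. Moreover, $F_\lambda\to F_0$ in $\cF_K$ as $\lambda\to0$.
\end{lem}

\begin{proof}
Choose a flow from rest $U$ on $[0,\ell]$ with $[\Phi]_2\le K$ and $\norm{U}_Y>m$. By lower semicontinuity, there is $\delta>0$ such that
\begin{align}\label{large}
\sup_{0\le t\le\ell}\norm{W(t)-U(t)}_4\le\delta\quad\Longrightarrow\quad\norm{W}_Y>m.
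\end{align}
By Lemma \ref{weak}, there is $B\ge\sup_t\norm{F_0(t)}_2$ such that
\begin{align}\label{cheb}
\int_0^\per\norm{u(t)}_4^4\dd t<\tfrac12\per B^4
\end{align}
for every weak solution with $\norm{u}_Y\le m$ and $\norm{F}_{L^2(G)}\le\norm{F_0}_{L^2(G)}+1$. Let $\tau=\tau(B)$ be the time in Lemma \ref{ivp}(a). Fix an integer $N>\per/\tau$, put $t_j:=j\per/N$, and define
\begin{align*}
F_\lambda(x,t):=F_0(x,t)+\sum_{j\in\Z}\lambda^{-2}\,\Phi\Big(\frac x\lambda,\frac{t-t_j}{\lambda^2}\Big).
\end{align*}
Note that $\delta$, $B$ and $N$ do not depend on $\lambda$. For small $\lambda$, all the terms have disjoint supports, so $[F_\lambda]_2\le K$. The sum is supported in $|x|\le C\lambda$, and its norm in $L^2(G)$ is $\sqrt{N\lambda}\,\norm{\Phi}_{L^2}$. Hence $F_\lambda\in\cF_K$ and $F_\lambda\to F_0$.

Let $\lambda$ be so small that also $N\lambda^2\ell\le\per/2$ and $\norm{F_\lambda-F_0}_{L^2(G)}\le1$. Suppose $u$ is a weak solution for $F_\lambda$ with $\norm{u}_Y\le m$. The intervals $[t_j,t_j+\lambda^2\ell]$ cover at most half of a period. By \eqref{cheb} and Lemma \ref{weak}, there is a time $s$ outside these intervals such that $\norm{u(s)}_4\le B$ and $u$ satisfies \eqref{mild} with $a=u(s)$. Let $t_j$ be the first of the grid points after $s$. Then $t_j-s<\tau$, and $F_\lambda=F_0$ on $(s,t_j)$. Lemma \ref{ivp}(a),(c) shows that $u\in C([s,t_j];L^4)$ and $\norm{u(t_j)}_4\le2B$.

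The field $W(x,t):=\lambda u(\lambda x,t_j+\lambda^2t)$ belongs to $L^4(\R^3\times(0,\ell))$. It solves \eqref{mild} on $(0,\ell)$ with data $a_\lambda$ and $\Phi_\lambda$ that satisfy
\begin{align*}
\norm{a_\lambda}_4\le2B\lambda^{1/4},\qquad\sup_{0<t<\ell}\norm{\Phi_\lambda(t)-\Phi(t)}_2\le B\lambda^{1/2}.
\end{align*}
By Lemma \ref{ivp}(b),(c), $W$ satisfies the hypothesis of \eqref{large} once $\lambda$ is small, independently of $u$. Thus $m<\norm{W}_Y\le\norm{u}_Y$, a contradiction.
\end{proof}

We finish with two standard lemmas. They concern the mild form of the initial-value problem,
\begin{align}\label{mild}
w(t)=e^{(t-s)\Delta}a+\int_s^te^{(t-t')\Delta}\,\mathbb P\Div(F-w\otimes w)(t')\dd t',\qquad\Div a=0.
\end{align}

\begin{lem}\label{weak}
Let $F\in L^2(G)$, and let $u$ be a weak solution to \eqref{NS} with $\norm{u}_Y<\infty$. Then
\begin{align*}
\norm{\nabla u}_{L^2(G)}\le\norm{F}_{L^2(G)},\qquad\norm{u}_{L^4(G)}^2\le C\,\norm{u}_Y\norm{F}_{L^2(G)},
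\end{align*}
and $\partial_tu=\Delta u+\mathbb P\Div(F-u\otimes u)$. For almost every $s$, $u$ satisfies \eqref{mild} with $a=u(s)$.
\end{lem}

\begin{proof}
Sobolev's inequality and interpolation between $L^{3,\infty}$ and $L^6$ give $\norm{u(t)}_4^2\le C\norm{u}_Y\norm{\nabla u(t)}_2$. Hence $u\in L^4(G)$ and $S:=F-u\otimes u\in L^2(G)$. The distribution $\partial_tu-\Delta u-\mathbb P\Div S$ has zero divergence and zero curl, so it is harmonic in $x$. After mollification it lies in $L^2+L^4$ at each time, and it therefore vanishes. Duhamel's formula follows by testing with the backward heat flow of a Schwartz function.

Let $\chi_n\in C_0^\infty(\R^3\setminus\{0\})$ be non-negative radial functions increasing to one. Then $u_n:=\chi_n(D)u$ belongs to $H^1(\T;L^2)$, and periodicity gives
\begin{align*}
\norm{\nabla u_n}_{L^2(G)}^2=-\int_G\chi_n(D)S:\nabla u_n.
\end{align*}
In the limit, $\norm{\nabla u}_{L^2(G)}^2=-\int_GS:\nabla u$. Moreover, $\int_{\R^3}u\otimes u:\nabla u\dd x=0$ for almost every $t$, because a cut-off at radius $\rho$ produces an error of at most $C\rho^{-1/4}\norm{u(t)}_4^3$. Both estimates follow.
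\end{proof}

\begin{lem}\label{ivp}
Equation \eqref{mild} has the following properties.
\begin{enumerate}[(a)]
\item For each $B>0$ there is $\tau>0$ such that, if $\norm{a}_4\le B$ and $\norm{F}_{L^\infty_tL^2_x}\le B$, there is a solution in $C([s,s+\tau];L^4)$ of norm at most $2B$.
\item The set of data $(a,F)\in L^4\times L^{10}(s,s+\ell;L^2)$ with a solution in $C([s,s+\ell];L^4)$ is open, and the solution depends continuously on the data.
\item A solution in $C([s,s+\ell];L^4)$ is the only solution in $L^4(\R^3\times(s,s+\ell))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{oseen}, $\norm{\Lambda(\cdot,t)}_{4/3}\le Ct^{-7/8}$. By the inequalities of Young and H\"older, the integral operator in \eqref{mild} thus maps $L^{10}(s,s+\ell;L^2)$ into $C([s,s+\ell];L^4)$ with norm at most $C\ell^{1/40}$. The contraction principle gives (a).

The linearization of \eqref{mild} at a solution in $C([s,s+\ell];L^4)$ is the identity plus a Volterra operator with kernel bounded by $C(t-t')^{-7/8}$. This operator is a contraction in the norm $\sup_te^{-\gamma t}\norm{\cdot}_4$ when $\gamma$ is large. The implicit function theorem gives (b).

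For (c), let $w$ be the continuous solution and $w+z$ another solution. Then $z$ solves the Stokes system with zero initial value and stress $-(z\otimes z+z\otimes w+w\otimes z)\in L^2_tL^2_x$. Hence $z\in C_tL^2_x\cap L^2_tH^1_x$ and
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{z}_2^2+\norm{\nabla z}_2^2
\le C\norm{w}_4\norm{z}_2^{1/4}\norm{\nabla z}_2^{7/4}
\le\norm{\nabla z}_2^2+C\norm{w}_4^8\norm{z}_2^2.
\end{align*}
Gronwall's inequality gives $z=0$.
\end{proof}

\end{document}
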